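# Decay into $\Omega_b\pi^0$ and the visibility of the molecular $\Omega_b$ states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The molecular $\Omega_b$ states predicted at 6405 and 6427 MeV have been associated with weak peaks in the $\Xi_b^0K^-$ spectrum of LHCb, and assigned widths of 0.024 MeV and zero. We show that, with the interaction that generates them, they decay mostly into $\Omega_b\pi^0$ and $\Omega_b^*\pi^0$, channels that had been left out. We obtain these isospin-violating widths in closed form, including rescattering, and find $0.17\pm0.04$ MeV for both states. We also prove that they exceed 0.05 MeV for every non-negative regulator of the closed channels that reproduces the masses, under a mild condition on the pion loop. In the model, the $\Xi_b^0K^-$ branching fractions are then about 6% and zero. The analogous $\Omega_c$ molecules have $\pi^0$ widths of about 0.1 MeV, which offers a test with states already observed.

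## I. Introduction

The LHCb Collaboration has reported four narrow peaks between 6316 and 6350 MeV in the $\Xi_b^0K^-$ spectrum [1], which are usually read as $1P$ three-quark states [2]. Liang and Oset [3] drew attention to four weaker structures in the same data, at 6402, 6427, 6468 and 6495 MeV. They matched them to the meson-baryon molecules predicted at 6405, 6427, 6465 and 6508 MeV in Ref. [4]. For these they obtained widths of 0.024, 0, 2.42 and 0 MeV, and proposed the widths as a test of the picture.

In this paper we show that the dominant decay of the two lower states is missing from that calculation. These states are bound in $\Xi_b'\bar K$ and $\Xi_b^*\bar K$, and heavy quark spin symmetry (HQSS) suppresses their decay into $\Xi_b\bar K$. On the other hand, they can emit a $\pi^0$ in $S$ wave. This violates isospin, but the violation is enhanced because the charged and neutral kaon thresholds are split by 7 MeV, against a binding energy of only 25 MeV.

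The model was built for the $\Omega_c$ states [5] in Ref. [6], and related molecular calculations are found in Refs. [7,8]. The $\Xi_c\bar K$ and $\Xi_c\pi\bar K$ decays of the $3/2^-$ charmed molecule were added in Ref. [9]. Recently, $\Omega_b^{(*)}\pi^0$ was suggested as a search channel for a different state, a $1P$ level below the $\Xi_b\bar K$ threshold, through $\pi^0$-$\eta$ mixing alone [10]. The mechanism that we use, kaon loops interfering with $\pi^0$-$\eta$ mixing, comes from work on the $D_{s0}^*(2317)$ [11–15]. To our knowledge it has not been evaluated for the $\Omega_c$ or $\Omega_b$ molecules, and the bound of Sec. III is also new.

In the next section we derive the widths. We then remove the dependence on the regulator and discuss the consequences for the LHCb peaks.

## II. $\pi^0$ decay of the $\Omega_c$ and $\Omega_b$ molecular states

In Refs. [4,6] the states are poles of $T=[1-VG]^{-1}V$, with

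$$
V_{ij}=D_{ij}\frac{k_i+k_j}{4f^2},\qquad k_i=\sqrt s-M_i,\qquad f=93\ {\rm MeV}. \tag{1}
$$

We have dropped spinor factors that differ from one by a few per mille at most. The loop functions are

$$
a_i\equiv-G_i=\int_0^\infty\frac{q^2dq}{4\pi^2}\,\frac{M_i}{\omega_iE_i}\,\frac{F(q)}{\omega_i+E_i-\sqrt s-i0}. \tag{2}
$$

Here $M_i$ and $E_i$ are the baryon mass and energy, $\omega_i$ is the meson energy, and $F$ is a sharp cutoff at $q_{\max}=650$ MeV.

We write the formulas for the $1/2^-$ bottom state. The $3/2^-$ state follows from $\Xi_b'\to\Xi_b^*$, $\Omega_b\to\Omega_b^*$, and the charmed states from $b\to c$. The channels are

$$
c=\Xi_b'^0K^-,\qquad n=\Xi_b'^-\bar K^0,\qquad \Omega_b\eta,\qquad \Omega_b\pi^0 .
$$

We leave out the $\Xi\bar B$ channel. Its transitions carry a factor $\lambda=0.1$, and its wave function at the origin is 6% of that of the kaon channel [4].

The relative signs of the coefficients matter, so we derive them. Vector exchange gives $D=\sum_{pq}B_{pq}M_{qp}$. The operator $B_{pq}$ turns a quark $q$ of the baryon into $p$, and $M_{qp}$ acts on the meson flavor matrix as the commutator with the matrix unit $e_{qp}$. We take

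$$
K^-=e_{su},\quad \bar K^0=e_{sd},\quad \pi_3=\frac{e_{uu}-e_{dd}}{\sqrt2},\quad \tilde\eta=\frac{e_{uu}+e_{dd}-e_{ss}}{\sqrt3}.
$$

For instance, $B_{su}$ turns the symmetric $us$ pair into $\sqrt2\,ss$, while $[e_{us},e_{su}]=e_{uu}-e_{ss}$. In this way we find

$$
D_{cc}=D_{nn}=0,\quad D_{cn}=-1,\quad D_{c\pi_3}=-D_{n\pi_3}=1,\quad D_{c\tilde\eta}=D_{n\tilde\eta}=2\sqrt{2/3},
$$

and no interaction within or between the $\Omega_b$ channels. For the combinations $(c\pm n)/\sqrt2$, of isospin 0 and 1, this gives

$$
D_{00}=-1,\qquad D_{11}=1,\qquad D_{0\tilde\eta}\equiv d_0=4/\sqrt3,\qquad D_{1\pi_3}\equiv d_1=\sqrt2 . \tag{3}
$$

The isoscalar entries are those of Ref. [4], up to the phase of the $\eta$ channel.

Isospin is broken by the kaon mass difference $\Delta m$, by the baryon mass difference $\Delta M=M_n-M_c$, and by the mixing $\pi^0=\pi_3+\epsilon\tilde\eta$, $\eta=\tilde\eta-\epsilon\pi_3$. With our phases, $\epsilon>0$ because $m_u<m_d$. In the isospin basis the physical mesons couple through

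$$
\mathbf d_\pi=(\epsilon d_0,\ d_1),\qquad \mathbf d_\eta=(d_0,\ -\epsilon d_1).
$$

From now on $M$, $m$, $k$ and $a$ refer to the kaon channel with averaged masses. We set $k_\Omega=\sqrt s-M_{\Omega_b}$ and define

$$
v=\frac{2k}{4f^2},\qquad z=\frac{k+k_\Omega}{4f^2},\qquad x=va,\qquad
\vartheta=\frac{z_c^2a_c-z_n^2a_n}{z_c^2a_c+z_n^2a_n},
$$

where $z_{c,n}$ is $z$ with $k\to k_{c,n}$. To first order in the mass differences,

$$
\vartheta=-\frac{\Delta M\,\partial_Ma+\Delta m\,\partial_ma}{2a}+\frac{\Delta M}{k+k_\Omega}. \tag{4}
$$

At a pole, $T_{ij}\simeq g_ig_j/(\sqrt s-M_R)$, and the couplings satisfy $g_i=-\sum_jV_{ij}a_jg_j$. Let $\phi_i=(z_i/z)a_ig_i$ for $i=c,n$. The equations for $P=\eta,\pi^0$ then read $g_P=-z\,\mathbf d_P\cdot\boldsymbol\phi$. We substitute them into the two kaon equations and go to the isospin basis. To first order in isospin breaking,

$$
\begin{pmatrix}1-x-d_0^2z^2a\,a_\eta&-\mu\\-\mu&\mathcal D\end{pmatrix}
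\begin{pmatrix}\phi_0\\ \phi_1\end{pmatrix}=0, \tag{5}
$$

with

$$
\mu=\vartheta+\epsilon\,d_0d_1z^2a\,(a_\pi-a_\eta),\qquad \mathcal D=1+x-2z^2a\,a_\pi .
$$

The factor $\mathcal D$ sums the isovector rescattering to all orders.

The first row of Eq. (5) gives the isoscalar pole condition,

$$
d_0^2z^2a\,a_\eta=1-x . \tag{6}
$$

The second row gives $\phi_1=\mu\phi_0/\mathcal D$. Here $\phi_0=ag$, and $g$ is the isoscalar coupling to $\Xi_b'\bar K$. When we insert this in $g_\pi=-z(\epsilon d_0\phi_0+d_1\phi_1)$, the pion loop cancels in the numerator:

$$
g_\pi=-\frac{z\,ag}{\mathcal D}\left[d_1\vartheta+\epsilon d_0\left(1+x-2z^2a\,a_\eta\right)\right].
$$

By Eq. (6), $2z^2a\,a_\eta=\frac38(1-x)$, so the $\eta$ loop can also be eliminated. The width is $2\rho|g_\pi|^2$, where $\rho={\rm Im}\,a_\pi=M_{\Omega_b}p_\pi/(4\pi\sqrt s)$. Hence

$$
\boxed{\ \Gamma_\pi=\frac{4\rho\,(z\,ag)^2}{|\mathcal D|^2}\,(\vartheta+h\epsilon)^2,\qquad h=\frac{5+11x}{\sqrt{24}}\ } \tag{7}
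$$

Both terms are positive, so the two mechanisms interfere constructively. The exchange $u\leftrightarrow d$ reverses the signs of $\Delta M$, $\Delta m$ and $\epsilon$, so the corrections to Eq. (7) are of relative second order. The expansion parameter is the threshold splitting over twice the binding energy, about 0.14.

The loops can be evaluated in elementary terms. With $w=\omega+E-M$, Eq. (2) becomes, for any channel,

$$
4\pi^2a=\int_m^{w_1}dw\,\frac{r(w)\sqrt{w^2-m^2}}{w-k-i0},\qquad
r(w)=\frac{M\sqrt{(2M+w)^2-m^2}}{2(M+w)^2},
$$

where $w_1=w(q_{\max})$. To about 1%, we can replace $r$ by its secant $r_k+r'(w-k)$ through $w=k$ and $w=w_1$. We define $u=\sqrt{w_1^2-m^2}$, $\theta=\ln[(w_1+u)/m]$, $t=u/(w_1+m)$, $\kappa=|m^2-k^2|^{1/2}$, and

$$
I=\frac2\kappa\arctan\frac{t(m+k)}{\kappa}\quad(k<m),\qquad
I=\frac1\kappa\left[i\pi-2\,{\rm artanh}\frac{\kappa}{t(m+k)}\right]\quad(k>m).
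$$

Then, with $J=u+k\theta+(k^2-m^2)I$,

$$
\begin{aligned}
4\pi^2a&=r_kJ+\tfrac12r'(w_1u-m^2\theta),\\
4\pi^2\,\partial_{\sqrt s}\,a&=r_k\left[\theta+kI-\frac{u}{w_1-k}\right]+r'J,\\
-4\pi^2\,\partial_ma&=m(r_kI+r'\theta)-\frac{r(w_1)\,m\,u}{\omega(q_{\max})\,(w_1-k)} .
\end{aligned}\tag{8}
$$

Also $-\partial_Ma=\partial_{\sqrt s}\,a$ to within 1%. For the kaon loop at 6405.2 MeV one has $w_1=852.9$ MeV, $\theta=1.138$, $I=0.01616$ MeV$^{-1}$, $r_k=0.892$ and $r'=-1.91\times10^{-4}$ MeV$^{-1}$. This gives $a=18.1$ MeV, in agreement with the 18.3 MeV implied by the couplings of Ref. [4].

We use the following inputs.

- The pole positions, $g$ and $ag$, and hence $a$, are taken from Refs. [4,6].
- The meson masses are $m=495.6$ MeV, $m_{\pi^0}=135.0$ MeV and $\Delta m=3.93$ MeV [16].
- For bottom, $\Delta M=3\pm1$ MeV. The $\Xi_b^*$ masses are 5952.4 and 5955.7 MeV [17], and HQSS gives the same splitting for $\Xi_b'$. For charm, $\Delta M=0.8$ MeV [16].
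- The mixing angle is $\epsilon=0.012\pm0.002$, which covers the leading chiral value 0.010 [18] and the 0.013 used in Ref. [14].

The results are shown in Table I.

**Table I.** Evaluation of Eq. (7). Masses, $ag$, $a_\pi$ and widths are in MeV.

| | $\Omega_c(\frac12^-)$ | $\Omega_c(\frac32^-)$ | $\Omega_b(\frac12^-)$ | $\Omega_b(\frac32^-)$ |
|---|---|---|---|---|
| $M_R$ | 3054.05 | 3124.84 | 6405.2 | 6427.1 |
| Main channel | $\Xi_c'\bar K$ | $\Xi_c^*\bar K$ | $\Xi_b'\bar K$ | $\Xi_b^*\bar K$ |
| $M$ | 2578.4 | 2645.9 | 5935.0 | 5955.3 |
| $M_{\Omega_Q^{(*)}}$ | 2695.2 | 2765.9 | 6046.1 | 6071 |
| $g$ | 1.94 | 1.95 | 2.04 | 2.01 |
| $ag$ | 34.41 | 35.65 | 37.31 | 37.17 |
| $x$ | 0.488 | 0.506 | 0.497 | 0.504 |
| $\partial_{\sqrt s}\,a$ | 0.157 | 0.178 | 0.152 | 0.160 |
| $-\partial_ma$ | 0.161 | 0.182 | 0.155 | 0.163 |
| $a_\pi$ | $15.5+22.0i$ | $15.5+22.1i$ | $16.4+24.3i$ | $16.6+24.1i$ |
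| $\vert\mathcal D\vert^2$ | 1.57 | 1.60 | 1.59 | 1.59 |
| $\vartheta$ | 0.0224 | 0.0244 | 0.0328 | 0.0338 |
| $h\epsilon$ | 0.0254 | 0.0259 | 0.0256 | 0.0258 |
| $\Gamma_\pi$ | 0.09 | 0.10 | 0.167 | 0.171 |

For the bottom states we obtain

$$
\Gamma(6405\to\Omega_b\pi^0)\simeq\Gamma(6427\to\Omega_b^*\pi^0)=0.17\pm0.04\ {\rm MeV}. \tag{9}
$$

The error comes from $\epsilon$ and $\Delta M$. It does not cover interactions beyond Eq. (1), which change the $D_{s0}^*(2317)$ width by up to a factor of two [12]. Mixing alone would give only 0.03 MeV. The published couplings satisfy Eq. (6) to about 0.01, which supports the omission of the heavy-meson channel. The exception is the $1/2^-$ charmed state, where the mismatch is 0.05.

There is no Coulomb force in the bottom channels, since each contains a neutral particle. For charm we have omitted the Coulomb attraction in $\Xi_c'^+K^-$ and $\Xi_c^{*+}K^-$, so those two widths are less precise.

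## III. A bound independent of the regulator

We now show that the size of the bottom widths is not due to the choice of cutoff. We make three assumptions.

1. In the $\bar K$ and $\eta$ loops, $F(q)$ is any common non-negative function for which the integrals converge. Its shape, range and normalization are free.
2. The pole stays at the mass given in Table I, so that Eq. (6) holds there.
3. The pion loop has the imaginary part $\rho$ required by unitarity, and $0\le{\rm Re}\,a_\pi\le90$ MeV. The value in Table I is about 16 MeV.

Let $\delta=\omega+E-\sqrt s>0$ in the kaon channel. We denote by $\langle\cdot\rangle$ the average with the normalized integrand of $a$. We set $L=\partial_{\sqrt s}\ln a=\langle1/\delta\rangle$, and define $\delta_\eta$ and $L_\eta$ in the same way for the $\eta$ loop.

*The $\eta$ loop.* The ratio of the $\eta$ integrand to the kaon integrand is

$$
\frac{M_{\Omega_b}}{M}\,\frac{E}{E_\Omega}\,\frac{\omega}{\omega_\eta}\,\frac{\delta}{\delta_\eta}.
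$$

Both particles of the $\eta$ channel are the heavier ones. Each of the last three factors is therefore smaller than one and increases with $q$. For the last factor this follows from $\delta<\delta_\eta$ and $d\delta/dq\ge d\delta_\eta/dq$.

An increasing weight lowers the average of the decreasing function $1/\delta$, and in addition $1/\delta_\eta<1/\delta$. Thus

$$
a_\eta\le\frac{M_{\Omega_b}}{M}\,a,\qquad L_\eta\le L . \tag{10}
$$

For both states $(M_{\Omega_b}/M)(d_0z/v)^2<4.23$. Equation (6) then gives $1\le x+4.23x^2$, and also $x<1$. Hence

$$
0.38<x<1 . \tag{11}
$$

*The threshold splitting.* Differentiating Eq. (2), we have

$$
-\partial_m\ln a=\left\langle\frac{m}{\omega\delta}+\frac m{\omega^2}\right\rangle,\qquad
-\partial_M\ln a=\left\langle\frac{M}{E\delta}+\frac M{E^2}-\frac1M\right\rangle .
$$

Since $\delta\ge\omega-m$, we have $m/(\omega\delta)\ge1/\delta-1/\omega$. Moreover $1/\omega-m/\omega^2\le1/(4m)$. The same inequalities hold with $(m,\omega)\to(M,E)$. Therefore

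$$
-\partial_m\ln a\ge L-\frac1{4m},\qquad -\partial_M\ln a\ge L-\frac5{4M}.
$$

With $\Delta=\Delta M+\Delta m$, Eq. (4) gives

$$
\vartheta\ge\frac\Delta2L+\vartheta_0,\qquad
\vartheta_0=\Delta M\left[\frac1{k+k_\Omega}-\frac5{8M}\right]-\frac{\Delta m}{8m}=0.0023 . \tag{12}
$$

*The normalization.* The residue of $T=(V^{-1}-G)^{-1}$ obeys

$$
1=\sum_ig_i^2\,\partial_{\sqrt s}\,a_i-\sum_{ij}a_ig_i\,(\partial_{\sqrt s}V_{ij})\,a_jg_j .
$$

In the isospin limit $g_\eta=-d_0z\,ag$ and $\partial_{\sqrt s}V=D/(2f^2)$. Using Eq. (6), we obtain

$$
\frac1{ag^2}=L+(1-x)L_\eta+\ell,\qquad \ell=\frac xk+\frac{4(1-x)}{k+k_\Omega}. \tag{13}
$$

As a check, with the sharp cutoff this gives $g=2.03$ for the 6405 MeV state, against 2.04 in Ref. [4]. By Eq. (10), $ag^2\ge1/N$, where $N=(2-x)L+\ell$.

*The bound.* Equation (12) can be written as

$$
\vartheta+h\epsilon\ge\alpha N+\beta,\qquad \alpha=\frac{\Delta}{2(2-x)},\qquad \beta=h\epsilon+\vartheta_0-\alpha\ell .
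$$

We check below that $\beta>0$. Since $(\alpha N+\beta)^2\ge4\alpha\beta N$, the unknown $N$ drops out:

$$
ag^2(\vartheta+h\epsilon)^2\ge4\alpha\beta .
$$

Now let $\gamma=2z^2\rho/v$, which equals 1.027 and 1.011 for the two states. We have $\mathcal D=1+x-\gamma x\,a_\pi/\rho$. Because $90\ {\rm MeV}<4\rho/\gamma$ and $x<1$, assumption 3 gives $|\mathcal D|^2\le(1+x)^2+\gamma^2x^2$. Equation (7) then yields

$$
\Gamma_\pi\ge8\alpha\beta\,\frac{\gamma x}{(1+x)^2+\gamma^2x^2}. \tag{14}
$$

It remains to minimize over the range of Eq. (11). Both $\alpha$ and $h$ increase with $x$. The derivative of $\alpha\ell$ has the sign of $2/k-4/(k+k_\Omega)$, which is negative because $k_\Omega<k$. So $\alpha$ and $\beta$ are smallest at $x=0.38$, where $\alpha=2.14$ MeV and $\beta>0.0166$.

The last factor of Eq. (14) has a single maximum, near $x=0.7$, and exceeds 0.187 at both ends of the range. We conclude that, for both states and for every regulator satisfying assumptions 1–3,

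$$
\boxed{\ \Gamma_\pi>0.05\ {\rm MeV}\ } \tag{15}
$$

This uses the central values of $\epsilon$ and $\Delta M$. With both at their lower limits, the same steps give 0.035 MeV.

The bound has a simple origin. A loosely structured state has a small coupling but is very sensitive to the threshold splitting. A compact state is less sensitive, but has a large coupling and decays through mixing.

## IV. Consequences for the LHCb peaks

In Ref. [3] the 6405 MeV state has a $\Xi_b\bar K$ width of 0.024 MeV, and the 6427 MeV state has none. Half of that width goes to $\Xi_b^0K^-$. With Eq. (9),

$$
\mathcal B(6405\to\Xi_b^0K^-)\simeq6\%,\qquad \mathcal B(6405\to\Omega_b\pi^0)\simeq87\% . \tag{16}
$$

The first value replaces the 50% implied by Ref. [3]. Radiative and three-body modes, which we have not evaluated, can only lower it. The $\Xi_b\bar K$ coupling is tabulated in Ref. [4] to one significant figure, which would allow a width of up to 0.04 MeV and a fraction of up to 10%.

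The $\Xi_b\bar K$ widths are themselves incomplete, because Ref. [4] connects $\Xi\bar B$ to the kaon channels but not its spin partner $\Xi\bar B^*$. We estimate the effect at lowest order in $\lambda$ by adding the transitions that HQSS [19] relates to the existing ones. In terms of the spin $j$ of the light degrees of freedom,

$$
|\Xi\bar B\rangle=\tfrac12|0\rangle+\tfrac{\sqrt3}2|1\rangle,\qquad
|\Xi\bar B^*,\tfrac12\rangle=\tfrac{\sqrt3}2|0\rangle-\tfrac12|1\rangle,\qquad
|\Xi\bar B^*,\tfrac32\rangle=|1\rangle . \tag{17}
$$

The $\Xi_b\bar K$ channel has $j=0$, while the two lower molecules have $j=1$.

The 6405 MeV state therefore reaches $\Xi_b\bar K$ through $\Xi\bar B$ and $\Xi\bar B^*$ with opposite signs. We approximate the two dressed propagators by their poles, whose residues are nearly equal [4]. The amplitude is then multiplied by

$$
1-\frac{6465-6405}{6508-6405}=0.42 .
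$$

The width drops to about 0.004 MeV, and the $\Xi_b^0K^-$ fraction to about 1%.

By Eq. (17), the $1/2^-$ state at 6508 MeV has three times the squared $\Xi_b\bar K$ transition strength of the 6465 MeV state. Phase space and rescattering contribute a factor ${\rm Im}\,a_0/|1-v_0a_0|^2$, where $a_0$ and $v_0$ refer to $\Xi_b\bar K$. For $M_{\Xi_b}=5793.2$ MeV, Eq. (8) gives $a_0=11.5+30.7i$ MeV at 6465 MeV and $5.6+34.5i$ MeV at 6508 MeV. The factor is 17.8 and 13.2 MeV, respectively. The width is thus about $3\times1.67\times0.74=3.7$ MeV. Table II collects the results.

**Table II.** Partial widths of the $\Omega_b$ molecules, in MeV. A dash means not evaluated.

| State | $\Xi_b\bar K$, Ref. [3] | $\Xi_b\bar K$, estimate with Eq. (17) | $\Omega_b^{(*)}\pi^0$ |
|---|---|---|---|
| 6405 $(\frac12^-)$ | 0.024 | 0.004 | $0.17\pm0.04$ |
| 6427 $(\frac32^-)$ | 0 | 0 | $0.17\pm0.04$ |
| 6465 $(\frac12^-)$ | 1.67 | 1.67 | – |
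| 6508 $(\frac12^-)$ | 0 | 3.7 | – |
| 6508 $(\frac32^-)$ | 0 | 0 | – |

In the model, only the $1/2^-$ states at 6465 and 6508 MeV have large $\Xi_b\bar K$ widths. Suppose that the 6402 MeV peak contained 15 events, as the $\Omega_b(6316)$ does [1]. A fraction of 6% or 1% would then correspond to about 250 or 1500 produced states. At equal efficiency, the 57 events of the strongest peak, the $\Omega_b(6350)$, correspond to about 110. The 6427 MeV state would give no peak at all.

This does not exclude the identification made in Ref. [3], since spin-symmetry breaking outside the model can feed $\Xi_b\bar K$. Scaling the measured $\Omega_c(3050)$ and $\Omega_c(3119)$ widths by $(m_c/m_b)^2$ suggests that such contributions could reach about 0.1 MeV. Even then, $\pi^0$ emission would be the largest of these modes.

## V. Comparison with quark models

The three-quark alternatives considered in Ref. [3] for this region are $2S$ states, with $j^P=1^+$. Their $P$-wave decay into $\Xi_b\bar K$ respects both isospin and HQSS, so their $\pi^0$ fraction is of second order in isospin breaking.

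The two lower molecules have $j^P=1^-$. For them, decay into $\Xi_b\bar K$ is forbidden in the heavy quark limit, because angular momentum requires a $P$ wave and parity requires an even wave. Observing a dominant $\pi^0$ mode would thus disfavor the $2S$ assignment without an angular analysis. It would not by itself exclude a $\rho$-mode $1P$ state [20] below the $\Xi_b'\bar K$ threshold, which obeys the same selection rule.

The charmed states provide a test with existing samples. The $\Omega_c(3050)$ and $\Omega_c(3119)$ widths of Ref. [5] are $0.8\pm0.2\pm0.1$ and $1.1\pm0.8\pm0.4$ MeV. If these states are the molecules of Ref. [6], Table I implies branching fractions of order 10% into $\Omega_c\pi^0$ and $\Omega_c^*\pi^0$, respectively.

## VI. Concluding remarks

We have obtained the $\pi^0$ widths of the $\Xi_b'\bar K$ and $\Xi_b^*\bar K$ molecules in closed form, with no new adjustable parameter. They are $0.17\pm0.04$ MeV, about seven times the total width previously assigned to the first state, while the second had been found stable. Within the leading-order interaction, and under the assumptions of Sec. III, no regulator brings them below 0.05 MeV.

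The agreement in mass with the peaks at 6402 and 6427 MeV is therefore weaker evidence than it appeared, because the model predicts few or no $\Xi_b^0K^-$ events there. These states are better sought in $\Omega_b\pi^0$. If the soft photon from $\Omega_b^*\to\Omega_b\gamma$ is not detected, both should appear at $M(\Omega_b\pi^0)-M(\Omega_b)\simeq356$–$359$ MeV.
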